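\documentclass[11pt,leqno]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\small

\title{\bf The dimensional Brunn--Minkowski inequality beyond log-concavity and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
We study the inequality
$$\mu((1-\lambda)K+\lambda L)^{1/n}\gr(1-\lambda)\mu(K)^{1/n}+\lambda\mu(L)^{1/n}$$
for measures $\mu$ on $\R^n$. For even log-concave measures and symmetric convex sets, it follows from the recently established logarithmic Brunn--Minkowski inequality. We extend it in two directions, keeping the optimal exponent $1/n$. First, we prove it for symmetric convex sets and every even convex measure in the sense of Borell, that is, for every density $W^{-n}$ with $W$ even and convex. The main idea is to apply the logarithmic inequality to an auxiliary singular measure which depends on the body being perturbed. Secondly, we prove it for every log-concave measure and any two convex sets with the same $\mu$-barycenter, with no symmetry of the measure or of the sets, and we determine the equality cases. We also show that the first result fails for densities $W^{-\beta}$ with $\beta<n-1$, and that the second one fails for general convex measures.
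\end{abstract}

\section{Introduction}\label{section:1}

By the Brunn--Minkowski inequality, the $n$-th root of the volume is concave with respect to Minkowski addition in $\R^n$. This paper is concerned with the measures $\mu$ and the convex sets $K,L$ for which the same is true, namely
\begin{equation}\label{eq:dimBM}
\mu((1-\lambda)K+\lambda L)^{\frac1n}\gr(1-\lambda)\mu(K)^{\frac1n}+\lambda\mu(L)^{\frac1n},\qquad\lambda\in(0,1).
\end{equation}
The position of the sets has to be restricted. Gardner and Zvavitch \cite{GZ} raised the question for the Gaussian measure, and Nayar and Tkocz \cite{NT} showed that it is not enough for $K$ and $L$ to contain the origin. The dimensional Brunn--Minkowski conjecture (see \cite{CLM}) predicted \eqref{eq:dimBM} for even log-concave measures and symmetric convex sets.

The Gaussian case was settled by Eskenazis and Moschidis \cite{EM}, building on work of Kolesnikov and Livshyts \cite{KL}, and the rotationally invariant case by Cordero-Erausquin and Rotem \cite{CR}. For general even log-concave measures, Livshyts \cite{Liv} obtained \eqref{eq:dimBM} with $n^{-4-o(1)}$ in place of $1/n$. Eskenazis, Giannopoulos and Tziotziou \cite{EGT} raised this exponent to $c/(n^3\ln n)$, and a later bound of the same type is due to Yang \cite{Yang}. A preprint of OpenAI \cite{OpenAI} from September 2026 proves the logarithmic Brunn--Minkowski conjecture of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}. By results of Saroglou \cite{Sar} and of Livshyts, Marsiglietti, Nayar and Zvavitch \cite{LMNZ}, this gives the exponent $1/n$ for all even log-concave measures. Lebesgue measure shows that the exponent cannot be larger, so what remains to be improved is the hypotheses. We deal with log-concavity and with symmetry in turn.

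\medskip

The largest class in Borell's hierarchy \cite{Borell} is that of \emph{convex measures}, which satisfy $\mu((1-\lambda)A+\lambda B)\gr\min\{\mu(A),\mu(B)\}$. In the full-dimensional case these are the measures with a density $W^{-n}$, where $W$ is positive and convex. The class contains all log-concave measures and all $s$-concave measures with $s<0$, including heavy-tailed distributions without a first moment. Our first main result covers all of its even members.

\begin{theorem}\label{thm:convex}
Let $\mu$ be an even convex measure on $\R^n$. Then \eqref{eq:dimBM} holds for all nonempty symmetric convex sets $K,L$ in $\R^n$.
\end{theorem}

Improved concavity of convex measures was studied by Marsiglietti \cite{Mar}, under additional assumptions on the measure or the sets. Densities of the form $e^{-w(\|x\|)}$ which need not be log-concave are treated in \cite{CR} for the Euclidean norm, and with a smaller exponent in \cite{AKU} for other norms; in both works $t\mapsto w(e^t)$ is convex. This condition fails for a convex measure as simple as $\max\{1,2|x|-1\}^{-n}dx$. To our knowledge, Theorem~\ref{thm:convex} is new even for rotationally invariant measures.

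Theorem~\ref{thm:convex} is the case $p=1$ of a family of $L_p$ inequalities. The $L_p$ combination is recalled in \S 2.1.

\begin{theorem}\label{thm:Lp}
Let $0\ls p\ls1$ and $\beta\gr n+1-p$. Let $\mu$ have density $W^{-\beta}$, where $W:\R^n\to(0,\infty]$ is even and convex. Then, for all symmetric convex bodies $K,L$ in $\R^n$ and all $\lambda\in(0,1)$,
\begin{equation}\label{eq:Lp}
\mu\big((1-\lambda)\cdot K+_p\lambda\cdot L\big)^{\frac pn}\gr(1-\lambda)\mu(K)^{\frac pn}+\lambda\mu(L)^{\frac pn}.
\end{equation}
For $p=0$ this is understood as $\mu((1-\lambda)\cdot K+_0\lambda\cdot L)\gr\mu(K)^{1-\lambda}\mu(L)^{\lambda}$.
\end{theorem}

In particular, if $\beta\gr n+1$ then $t\mapsto\mu(e^tK)$ is log-concave. Thus the (B)-property extends from even log-concave measures to even $s$-concave measures with $s\gr-1$.

We describe the proof for $p=1$. The density $W^{-\beta}$ is a mixture of sections of a convex set in $\R^{n+1}$, with weight $\tau^{\beta-n-1}$. If $\beta\gr n+1$ this weight is log-concave, and the logarithmic Brunn--Minkowski inequality passes to $\mu$. For $\beta=n$ one degree of homogeneity is missing. We supply it by fixing the body $Q$ at which concavity is to be tested and working with
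$$d\nu(x)=\|x\|_Q^{-1}\,d\mu(x).$$
This measure does satisfy the logarithmic inequality. Its first variation at $Q$ agrees with that of $\mu$, and the difference between the second variations is exactly the difference between a Minkowski perturbation and a logarithmic one. The exponent $1/n$ then comes from the elementary bound $\nu(Q)\gr\frac n{n-1}\mu(Q)$.

\medskip

Our second main result keeps log-concavity and removes all symmetry. For a convex set $K$ with $0<\mu(K)<\infty$, let $\mu_K$ be the normalized restriction of $\mu$ to $K$. We call the barycenter of $\mu_K$ the \emph{$\mu$-barycenter} of $K$.

\begin{theorem}\label{thm:bar}
Let $\mu$ be a log-concave measure on $\R^n$, and let $K,L$ be convex sets of finite positive measure with the same $\mu$-barycenter $b$. Then \eqref{eq:dimBM} holds.

If $K$ and $L$ are convex bodies contained in the support of $\mu$, then equality holds for some $\lambda\in(0,1)$ if and only if either $K=L$, or $K-b$ and $L-b$ are dilates of each other and the density of $\mu$ is constant in the interior of the larger body.
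\end{theorem}

The Gaussian case of this inequality is due to Han and Zhu; see the account in \cite[Section~1]{AKU}. We deduce Theorem~\ref{thm:bar} from an estimate in which the barycenters need not agree. It involves the Cram\'er transform
$$\Lambda_K^*(b)=\sup_{\xi\in\R^n}\Big\{\langle\xi,b\rangle-\ln\int e^{\langle\xi,x\rangle}\,d\mu_K(x)\Big\},$$
which vanishes at the $\mu$-barycenter of $K$.

\begin{theorem}\label{thm:cramer}
Let $\mu$ be a log-concave measure on $\R^n$, let $K,L$ be convex sets of finite measure, and let $b$ be an interior point of $K\cap L\cap\mathrm{supp}(\mu)$. Then, for all $\lambda\in(0,1)$,
$$\mu((1-\lambda)K+\lambda L)^{\frac1n}\gr(1-\lambda)\,e^{-\Lambda_K^*(b)/n}\mu(K)^{\frac1n}+\lambda\,e^{-\Lambda_L^*(b)/n}\mu(L)^{\frac1n}.$$
\end{theorem}

Our proofs rest on two recent preprints, whose results are stated in \S 2.3 and are not reproved here. Theorems~\ref{thm:convex} and \ref{thm:Lp} use the logarithmic Brunn--Minkowski inequality of \cite{OpenAI}. Theorems~\ref{thm:bar} and \ref{thm:cramer} use its centered version, due to Liu, Sun and Xiong \cite{LSX}. In both cases only the statement for Lebesgue measure is needed.

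\medskip

Section~\ref{section:2} contains the background material. Theorems~\ref{thm:convex} and \ref{thm:Lp} are proved in Section~\ref{section:3}, and Theorems~\ref{thm:bar} and \ref{thm:cramer} in Section~\ref{section:4}. In Section~\ref{section:5} we show that \eqref{eq:Lp} fails for $\beta<n-p$, and that Theorem~\ref{thm:bar} is false for convex measures. We do not settle the range $n-p\ls\beta<n+1-p$. For $p=1$, this range lies outside Borell's class.

\section{Background information and auxiliary results}\label{section:2}

Throughout, $n\gr2$. We write $|\cdot|$ for the Euclidean norm, $B_2^n$ and $S^{n-1}$ for the unit ball and sphere, and $\omega_n=\vol_n(B_2^n)$. All measures on $\R^n$ have a density and are finite on compact sets. They need not be probability measures.

\bigskip

\noindent\textbf{\S 2.1. Convex bodies and Wulff shapes.} Let $\mathcal K_0^n$ be the class of convex bodies with the origin in their interior. For $K\in\mathcal K_0^n$, we denote its support function by $h_K$ and its Minkowski functional by $\|\cdot\|_K$. The Wulff shape of a positive continuous function $g$ on $S^{n-1}$ is
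$$[g]=\{x\in\R^n:\langle x,u\rangle\ls g(u)\ \text{for all }u\in S^{n-1}\}\in\mathcal K_0^n.$$
We have $h_{[g]}\ls g$ and $[h_K]=K$. For $K,L\in\mathcal K_0^n$ and $p>0$ we set
$$(1-\lambda)\cdot K+_p\lambda\cdot L=\big[((1-\lambda)h_K^p+\lambda h_L^p)^{1/p}\big],\qquad(1-\lambda)\cdot K+_0\lambda\cdot L=\big[h_K^{1-\lambda}h_L^{\lambda}\big].$$
The case $p=1$ is the Minkowski combination. Two inclusions will be used repeatedly:
\begin{align}
(1-\lambda)\cdot K+_0\lambda\cdot L&\subseteq(1-\lambda)K+\lambda L,\label{eq:incl-1}\\
(1-\lambda)\cdot K+_0\lambda\cdot L&\subseteq[g_0^{1-\lambda}g_1^{\lambda}]\qquad\text{if }K\subseteq[g_0]\text{ and }L\subseteq[g_1].\label{eq:incl-2}
\end{align}

If $Q\in\mathcal K_0^n$, then $\mathcal H^{n-1}$-almost every $x\in\partial Q$ has a unique outer unit normal $n_x$ (see \cite{Schneider}). With $d\kappa_Q(x)=\langle x,n_x\rangle\,d\mathcal H^{n-1}(x)$, integration in polar coordinates reads
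\begin{equation}\label{eq:polar}
\int_{\R^n}F(x)\,dx=\int_{\partial Q}\int_0^\infty F(rx)r^{n-1}\,dr\,d\kappa_Q(x).
\end{equation}
The next lemma is known (cf.\ \cite{HLYZ}), and we include its short proof.

\begin{lemma}\label{lem:radial}
Let $Q=[g]$. For $\varphi\in C(S^{n-1})$ and $x\in\partial Q$, let $r_\varphi(x)=\max\{r>0:rx\in[ge^{\varphi}]\}$. Then $r_0\equiv1$ and
\begin{equation}\label{eq:lip}
|\ln r_\varphi(x)-\ln r_{\tilde\varphi}(x)|\ls\|\varphi-\tilde\varphi\|_\infty.
\end{equation}
If $x$ has a unique outer unit normal, then $\ln r_{s\varphi}(x)=s\varphi(n_x)+o(s)$ as $s\to0$.
\end{lemma}

\begin{proof}
On the open hemisphere $\{u:\langle x,u\rangle>0\}$ put $q(u)=\ln(g(u)/\langle x,u\rangle)$. This function is continuous and tends to infinity at the boundary of the hemisphere. We have $\ln r_\varphi(x)=\min(q+\varphi)$, which gives \eqref{eq:lip}. Since $x\in\partial Q$, we have $r_0(x)=1$ and $\min q=0$.

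Every zero of $q$ is an outer normal of $Q$ at $x$. So, if the normal is unique, $n_x$ is the only zero. Let $u_s$ minimize $q+s\varphi$. Then $q(u_s)\ls2|s|\|\varphi\|_\infty$, and hence $u_s\to n_x$ as $s\to0$. Finally, $s\varphi(u_s)\ls\ln r_{s\varphi}(x)\ls s\varphi(n_x)$.
\end{proof}

\medskip

\noindent\textbf{\S 2.2. Convex measures.} We consider densities $\rho=W^{-\beta}$, where $\beta>0$ and $W:\R^n\to(0,\infty]$ is convex and finite on some open set. By Borell's theorem \cite{Borell}, the convex measures correspond to $\beta=n$, and the $s$-concave measures with $s<0$ correspond to $\beta=n-1/s$. A log-concave density $e^{-\psi}$ has this form for every $\beta$, with $W=e^{\psi/\beta}$. After a change on a null set, we may and do assume that $W$ and $\psi$ are lower semicontinuous.

If $W$ is even, then
\begin{equation}\label{eq:monotone}
0<W(0)\ls W(rx)\ls W(x),\qquad x\in\R^n,\ 0\ls r\ls1.
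\end{equation}
In this case the functions $W_k(x)=\inf_y\{W(y)+k|x-y|\}$ are finite, even, convex and at least $W(0)$, and they increase to $W$. By dominated convergence,
\begin{equation}\label{eq:approx}
\int_KW_k^{-\beta}\,dx\longrightarrow\int_KW^{-\beta}\,dx\qquad\text{for every convex body }K.
\end{equation}

\medskip

\noindent\textbf{\S 2.3. Logarithmic Brunn--Minkowski inequalities.} These are the two results on which we rely.

\begin{theorem}[OpenAI \cite{OpenAI}]\label{th:logBM}
For all symmetric convex bodies $K,L$ in $\R^n$ and all $\lambda\in(0,1)$,
$$\vol_n\big((1-\lambda)\cdot K+_0\lambda\cdot L\big)\gr\vol_n(K)^{1-\lambda}\vol_n(L)^{\lambda}.$$
\end{theorem}

For an integrable function $f\gr0$ which is bounded below by a positive constant near the origin, we define
$$\Psi(f)=\inf_{\xi\in\R^n}\int_{\R^n}e^{\langle\xi,x\rangle}f(x)\,dx.$$

\begin{theorem}[Liu--Sun--Xiong \cite{LSX}]\label{th:LSX}
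For all $K,L\in\mathcal K_0^n$ and all $\lambda\in(0,1)$,
$$\Psi\big(\one_{(1-\lambda)\cdot K+_0\lambda\cdot L}\big)\gr\Psi(\one_K)^{1-\lambda}\Psi(\one_L)^{\lambda}.$$
\end{theorem}

This is the concavity of $a\mapsto\ln\Psi(\one_{[e^a]})$ on $C(S^{n-1})$, which is proved in \cite{LSX}; it is also the limit $p\to0$ of \cite[Theorem~1.4]{LSX}. It implies the inequality of Theorem~\ref{th:logBM} for all bodies with centroid at the origin.

\bigskip

\noindent\textbf{\S 2.4. Exponential tilts.} We need a few elementary properties of $\Psi$.

\begin{lemma}\label{lem:tilt}
Let $f$ and $f_j$ be as in the definition of $\Psi$.
\begin{enumerate}
\item[{\rm(i)}] The infimum defining $\Psi(f)$ is attained, and $0<\Psi(f)\ls\int f$. If $\int xf(x)\,dx=0$, then $\Psi(f)=\int f$.
\item[{\rm(ii)}] If $f$ has compact support, then a minimizer $\xi_0$ satisfies $\int xe^{\langle\xi_0,x\rangle}f(x)\,dx=0$.
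\item[{\rm(iii)}] If $f_j$ increases to $f$, then $\Psi(f_j)\to\Psi(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Z_f(\xi)=\int e^{\langle\xi,x\rangle}f(x)\,dx$ is lower semicontinuous by Fatou's lemma. It tends to infinity with $|\xi|$, because $f$ is bounded below near the origin. Together with Jensen's inequality this gives (i), and (ii) follows by differentiation.

For (iii), let $\xi_j$ minimize $Z_{f_j}$. Since $Z_{f_1}(\xi_j)\ls\Psi(f_j)\ls\int f$, a subsequence of $(\xi_j)$ converges to some $\xi$. By Fatou's lemma, the increasing sequence $\Psi(f_j)$ has limit at least $Z_f(\xi)\gr\Psi(f)$. The reverse inequality is clear.
\end{proof}

\section{The dimensional Brunn--Minkowski inequality for convex measures}\label{section:3}

We begin with the logarithmic inequality for a class of singular densities. As in Saroglou's transfer theorem \cite{Sar} (see also \cite{LLS}), we combine Theorem~\ref{th:logBM} with the Pr\'ekopa--Leindler inequality. The point is that a homogeneous factor of degree $-p$ lowers the required exponent $\beta$ by $p$.

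\begin{proposition}\label{prop:singular}
Let $W:\R^n\to(0,\infty)$ be even and convex, and let $A$ be a symmetric convex body. Let $0\ls p\ls1$, $\beta\gr n+1-p$, and
$$d\nu(x)=\|x\|_A^{-p}\,W(x)^{-\beta}\,dx.$$
Then, for all positive even continuous functions $g_0,g_1$ on $S^{n-1}$ and all $\lambda\in(0,1)$,
$$\nu([g_0^{1-\lambda}g_1^{\lambda}])\gr\nu([g_0])^{1-\lambda}\,\nu([g_1])^{\lambda}.$$
\end{proposition}

\begin{proof}
Note that $\nu$ is finite on compact sets, since $p<n$. Let $T=1/W(0)$, and for $0<\tau<T$ put
$$D_\tau=\{y\in\R^n:\tau W(y/\tau)\ls1\}.$$
This is a closed symmetric convex set with the origin in its interior. The function $(y,\tau)\mapsto\tau W(y/\tau)$ is convex on $\R^n\times(0,\infty)$, so
\begin{equation}\label{eq:D}
(1-\lambda)D_{\tau_0}+\lambda D_{\tau_1}\subseteq D_{(1-\lambda)\tau_0+\lambda\tau_1}.
\end{equation}

Assume first that $p>0$. For $x\neq0$ and $\tau>0$ we have
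$$W(x)^{-\beta}=\beta\int_0^Tt^{\beta-1}\one_{D_t}(tx)\,dt,\qquad\|x\|_A^{-p}=p\,\tau^p\int_{\R}e^{-ps}\one_{e^sA}(\tau x)\,ds.$$
Fubini's theorem and the substitution $y=\tau x$ give
\begin{equation}\label{eq:mixture}
\nu([g])=p\beta\int_0^T\!\!\int_{\R}F_g(\tau,s)\,ds\,d\tau,\qquad F_g(\tau,s)=\tau^{\beta+p-n-1}e^{-ps}\,\vol_n\big(\tau[g]\cap e^sA\cap D_\tau\big).
\end{equation}

Take two points $(\tau_i,s_i)\in(0,T)\times\R$, $i=0,1$. Let $(\tau,s)=(1-\lambda)(\tau_0,s_0)+\lambda(\tau_1,s_1)$ and $g=g_0^{1-\lambda}g_1^{\lambda}$. Consider the symmetric convex bodies
$$Q_i=\tau_i[g_i]\cap e^{s_i}A\cap D_{\tau_i}$$
and their logarithmic combination $Q=(1-\lambda)\cdot Q_0+_0\lambda\cdot Q_1$. By \eqref{eq:incl-2},
$$Q\subseteq\tau_0^{1-\lambda}\tau_1^{\lambda}[g]\subseteq\tau[g]\qquad\text{and}\qquad Q\subseteq e^sA.$$
By \eqref{eq:incl-1} and \eqref{eq:D}, we also have $Q\subseteq D_\tau$. Theorem~\ref{th:logBM} therefore yields
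$$\vol_n\big(\tau[g]\cap e^sA\cap D_\tau\big)\gr\vol_n(Q_0)^{1-\lambda}\vol_n(Q_1)^{\lambda}.$$
Since $\beta+p-n-1\gr0$, the weight $\tau^{\beta+p-n-1}e^{-ps}$ is log-concave. Hence
$$F_g(\tau,s)\gr F_{g_0}(\tau_0,s_0)^{1-\lambda}F_{g_1}(\tau_1,s_1)^{\lambda}.$$
The claim follows from \eqref{eq:mixture} and the Pr\'ekopa--Leindler inequality in $\R^2$.

If $p=0$, then $\nu([g])=\beta\int_0^T\tau^{\beta-n-1}\vol_n(\tau[g]\cap D_\tau)\,d\tau$, and the same argument applies without the variable $s$.
\end{proof}

We now choose $A$ to be the body which is being perturbed. The outcome is a local form of \eqref{eq:Lp}, in the spirit of \cite{KM,KL,HKL}. We state it as a one-sided Taylor estimate, so that no smoothness of the body is required.

\begin{proposition}\label{prop:local}
Let $0<p\ls1$ and $\beta\gr n+1-p$. Let $\mu$ have density $\rho=W^{-\beta}$, where $W:\R^n\to(0,\infty)$ is even and convex. Let $g>0$ and $\phi$ be even continuous functions on $S^{n-1}$, and for small $|s|$ put
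$$Q_s=\big[g\,(1+ps\phi)^{1/p}\big].$$
Then there is $c\in\R$ such that
\begin{equation}\label{eq:local}
\mu(Q_s)^{p/n}\ls\mu(Q_0)^{p/n}+cs+o(s^2)\qquad\text{as }s\to0.
\end{equation}
\end{proposition}

\begin{proof}
Let $Q=Q_0=[g]$ and $d\nu(x)=\|x\|_Q^{-p}\,d\mu(x)$. For $\varphi\in C(S^{n-1})$ write
$$I(\varphi)=\int_{\partial Q}\varphi(n_x)\rho(x)\,d\kappa_Q(x).$$
Since $\|rx\|_Q=r$ for $x\in\partial Q$, formula \eqref{eq:polar} gives, in the notation of Lemma~\ref{lem:radial},
\begin{align}
\mu([ge^\varphi])-\mu(Q)&=\int_{\partial Q}\int_1^{r_\varphi(x)}\rho(rx)\,r^{n-1}\,dr\,d\kappa_Q(x),\label{eq:var-mu}\\
\nu([ge^\varphi])-\nu(Q)&=\int_{\partial Q}\int_1^{r_\varphi(x)}\rho(rx)\,r^{n-1-p}\,dr\,d\kappa_Q(x).\label{eq:var-nu}
\end{align}
The inner integrals are oriented, and $\rho$ is continuous. We also note that $Q_s=[ge^{\varphi_s}]$, where
\begin{equation}\label{eq:phi-s}
\varphi_s=\frac1p\ln(1+ps\phi)=s\phi-\frac p2s^2\phi^2+O(s^3)
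\end{equation}
uniformly on the sphere.

\smallskip

\noindent\emph{Step 1. An upper bound for $\nu(Q_s)$.} Let $\varphi$ be even and continuous. By Proposition~\ref{prop:singular} with $A=Q$, the function $t\mapsto\ln\nu([ge^{t\varphi}])$ is concave on $\R$. By \eqref{eq:var-nu}, Lemma~\ref{lem:radial} and dominated convergence, its derivative at $0$ is $I(\varphi)/\nu(Q)$. Therefore
$$\nu([ge^\varphi])\ls\nu(Q)\exp\big(I(\varphi)/\nu(Q)\big).$$
Taking $\varphi=\varphi_s$ and using \eqref{eq:phi-s}, we get
\begin{equation}\label{eq:step1}
\nu(Q_s)-\nu(Q)\ls sI(\phi)-\frac p2s^2I(\phi^2)+\frac{s^2I(\phi)^2}{2\nu(Q)}+O(s^3).
\end{equation}

\smallskip

\noindent\emph{Step 2. Comparison of $\mu$ and $\nu$ near $\partial Q$.} Subtracting \eqref{eq:var-nu} from \eqref{eq:var-mu} gives
$$\big(\mu(Q_s)-\mu(Q)\big)-\big(\nu(Q_s)-\nu(Q)\big)=\int_{\partial Q}\int_1^{r_{\varphi_s}(x)}\rho(rx)\,r^{n-1}(1-r^{-p})\,dr\,d\kappa_Q(x).$$
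As $r\to1$, the integrand equals $p\rho(x)(r-1)(1+o(1))$, uniformly in $x\in\partial Q$. By Lemma~\ref{lem:radial} and \eqref{eq:phi-s}, the quotient $(r_{\varphi_s}(x)-1)/s$ is uniformly bounded and tends to $\phi(n_x)$ for almost every $x$. Dominated convergence yields
\begin{equation}\label{eq:step2}
\mu(Q_s)-\mu(Q)=\nu(Q_s)-\nu(Q)+\frac p2s^2I(\phi^2)+o(s^2).
\end{equation}
When we insert \eqref{eq:step1} into \eqref{eq:step2}, the terms with $I(\phi^2)$ cancel, and we obtain
\begin{equation}\label{eq:step12}
\mu(Q_s)\ls\mu(Q)+sI(\phi)+\frac{s^2I(\phi)^2}{2\nu(Q)}+o(s^2).
\end{equation}

\smallskip

\noindent\emph{Step 3. Comparison of the masses.} By \eqref{eq:monotone}, we have $\mu(rQ)\gr r^n\mu(Q)$ for $0<r\ls1$. On $Q$ we have $\|x\|_Q^{-p}=1+p\int_0^1r^{-p-1}\one_{rQ}(x)\,dr$. Consequently,
$$\nu(Q)=\mu(Q)+p\int_0^1r^{-p-1}\mu(rQ)\,dr\gr\frac n{n-p}\,\mu(Q).$$
With $z=sI(\phi)/\mu(Q)$, estimate \eqref{eq:step12} now gives
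$$\frac{\mu(Q_s)}{\mu(Q)}\ls1+z+\frac12\Big(1-\frac pn\Big)z^2+o(s^2)=\Big(1+\frac pn z\Big)^{n/p}+o(s^2).$$
Raising both sides to the power $p/n$ proves \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:Lp}$]
By \eqref{eq:approx} we may assume that $W$ is finite. The case $p=0$ is then contained in Proposition~\ref{prop:singular}. Let $p>0$, and for $t\in[0,1]$ put
$$g_t=\big((1-t)h_K^p+th_L^p\big)^{1/p},\qquad\Phi(t)=\mu([g_t])^{p/n}.$$
The function $\Phi$ is continuous, by \eqref{eq:lip} and \eqref{eq:var-mu}. For $t\in(0,1)$ and small $|s|$ we have $g_{t+s}=g_t(1+ps\phi)^{1/p}$ with $\phi=(h_L^p-h_K^p)/(pg_t^p)$. Applying Proposition~\ref{prop:local} to $s$ and $-s$, we get
\begin{equation}\label{eq:second-diff}
\Phi(t+s)+\Phi(t-s)-2\Phi(t)\ls o(s^2)\qquad\text{as }s\to0.
\end{equation}

Suppose that \eqref{eq:Lp} fails for some $\lambda$. Then, for small $\e>0$, the function
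$$G(t)=\Phi(t)-(1-t)\Phi(0)-t\Phi(1)+\e t(1-t)$$
has a negative minimum on $[0,1]$. Since $G(0)=G(1)=0$, the minimum is attained at some $t\in(0,1)$. By \eqref{eq:second-diff},
$$0\ls G(t+s)+G(t-s)-2G(t)\ls-2\e s^2+o(s^2),$$
which is impossible for small $s\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:convex}$]
For symmetric convex bodies, this is Theorem~\ref{thm:Lp} with $p=1$ and $\beta=n$. If $K$ and $L$ are nonempty compact symmetric convex sets, apply it to $K+\e B_2^n$ and $L+\e B_2^n$ and let $\e\to0$. In general, apply the compact case to $\overline K\cap jB_2^n$ and $\overline L\cap jB_2^n$ and let $j\to\infty$. Since the boundary of a convex set is a null set, passing to closures changes none of the three measures in \eqref{eq:dimBM}.
\end{proof}

\begin{remark}\label{rem:group}
Let $\mathcal G$ be a compact subgroup of $O(n)$ which fixes no nonzero vector, for example the symmetry group of a regular simplex. Theorem~\ref{thm:Lp} remains true with ``even'' and ``symmetric'' replaced by ``$\mathcal G$-invariant''. Indeed, symmetry entered only through \eqref{eq:monotone} and Theorem~\ref{th:logBM}. The first still holds, because the Haar average of every orbit is the origin. The second is now applied to $\mathcal G$-invariant bodies. These have their centroid at the origin, so Theorem~\ref{th:LSX} can be used instead.
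\end{remark}

\section{Convex sets with a common barycenter}\label{section:4}

In this section $\mu$ has density $e^{-\psi}$, where $\psi$ is convex, lower semicontinuous and finite near the origin. For a convex set $Q$ of finite measure with the origin in its interior, put
$$\Psi_\mu(Q)=\Psi(e^{-\psi}\one_Q)=\mu(Q)\,e^{-\Lambda_Q^*(0)}.$$
The level sets of $\psi$ need not be centered, so they cannot be used to transfer Theorem~\ref{th:LSX} to $\mu$. We use instead the approximation of log-concave functions by marginals of convex bodies, as in \cite{AKM}.

\begin{proposition}\label{prop:weighted}
For all $K,L\in\mathcal K_0^n$ and all $\lambda\in(0,1)$,
$$\Psi_\mu\big((1-\lambda)\cdot K+_0\lambda\cdot L\big)\gr\Psi_\mu(K)^{1-\lambda}\Psi_\mu(L)^{\lambda}.$$
\end{proposition}

\begin{proof}
Let $m>\psi(0)$ be a positive integer, and set
$$f_m=(1-\psi/m)_+^m,\qquad C_m=\{(x,y)\in\R^n\times\R^m:|y|\ls1-\psi(x)/m\}.$$
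For $Q\in\mathcal K_0^n$ let $\widetilde Q=C_m\cap(Q\times\R^m)$. Since $\psi$ is bounded below on $Q$ and continuous at the origin, $\widetilde Q\in\mathcal K_0^{n+m}$. The section of $\widetilde Q$ over a point $x$ is a centered ball of volume $\omega_mf_m(x)$. By Jensen's inequality, the infimum defining $\Psi(\one_{\widetilde Q})$ may be restricted to vectors of the form $(\xi,0)$. Hence
\begin{equation}\label{eq:lift}
\Psi(\one_{\widetilde Q})=\omega_m\Psi(f_m\one_Q).
\end{equation}

Now let $Q=(1-\lambda)\cdot K+_0\lambda\cdot L$. The body $(1-\lambda)\cdot\widetilde K+_0\lambda\cdot\widetilde L$ lies in the convex set $C_m$, by \eqref{eq:incl-1}. It also lies in $Q\times\R^m$, because $h_{\widetilde K}(u,0)\ls h_K(u)$ and $h_{\widetilde L}(u,0)\ls h_L(u)$ for $u\in S^{n-1}$. So it is contained in $\widetilde Q$. Theorem~\ref{th:LSX} in $\R^{n+m}$ and \eqref{eq:lift} give
$$\Psi(f_m\one_Q)\gr\Psi(f_m\one_K)^{1-\lambda}\Psi(f_m\one_L)^{\lambda}.$$
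The functions $f_m$ increase to $e^{-\psi}$, and Lemma~\ref{lem:tilt}(iii) completes the proof.
\end{proof}

In the even case, the logarithmic inequality leads to the dimensional one because the density is radially decreasing. That is no longer true here, but $\Psi_\mu$ behaves under contraction as if it were.

\begin{lemma}\label{lem:shrink}
For all $Q\in\mathcal K_0^n$ and $0<c\ls1$ we have $\Psi_\mu(cQ)\gr c^n\Psi_\mu(Q)$.
\end{lemma}

\begin{proof}
Let $\xi_0$ be a minimizer for $\Psi_\mu(Q)$, and let $X$ be a random vector with density $e^{\langle\xi_0,x\rangle-\psi(x)}\one_Q(x)/\Psi_\mu(Q)$. Then $\E X=0$ by Lemma~\ref{lem:tilt}(ii). The variable $\psi(X)$ is integrable, since $\psi$ is bounded below on $Q$ and $te^{-t}$ is bounded on $[0,\infty)$. Convexity and Jensen's inequality give
$$\E\psi(cX)\ls c\,\E\psi(X)+(1-c)\psi(0)\ls\E\psi(X).$$
For every $\xi\in\R^n$, a change of variables and another application of Jensen's inequality yield
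\begin{align}
\int_{cQ}e^{\langle\xi,x\rangle}\,d\mu(x)&\gr c^n\Psi_\mu(Q)\,\E\exp\big(\langle c\xi-\xi_0,X\rangle+\psi(X)-\psi(cX)\big)\label{eq:jensen}\\
&\gr c^n\Psi_\mu(Q)\exp\big(\E\psi(X)-\E\psi(cX)\big)\gr c^n\Psi_\mu(Q).\nonumber
\end{align}
It remains to take the infimum over $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:cramer}$]
Translating $\mu$, $K$ and $L$ together, we may assume that $b=0$. By Lemma~\ref{lem:tilt}(iii), applied to $\overline K\cap jB_2^n$ and $\overline L\cap jB_2^n$, we may also assume that $K,L\in\mathcal K_0^n$. We choose the weights as in \cite{LMNZ}. Put
$$\alpha_0=\Psi_\mu(K)^{1/n},\qquad\alpha_1=\Psi_\mu(L)^{1/n},\qquad\alpha=(1-\lambda)\alpha_0+\lambda\alpha_1,\qquad\theta=\frac{\lambda\alpha_1}{\alpha},\qquad c=\frac{\alpha}{\alpha_0^{1-\theta}\alpha_1^{\theta}}.$$
Since $1/\alpha=(1-\theta)/\alpha_0+\theta/\alpha_1$, the inequality between the harmonic and geometric means shows that $c\ls1$. Moreover,
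\begin{equation}\label{eq:amgm}
(1-\lambda)h_K+\lambda h_L=\alpha\Big((1-\theta)\frac{h_K}{\alpha_0}+\theta\frac{h_L}{\alpha_1}\Big)\gr c\,h_K^{1-\theta}h_L^{\theta}.
\end{equation}
Thus $(1-\lambda)K+\lambda L\supseteq cQ$, where $Q=(1-\theta)\cdot K+_0\theta\cdot L$. Lemma~\ref{lem:shrink} and Proposition~\ref{prop:weighted} now give
\begin{equation}\label{eq:chain}
\mu((1-\lambda)K+\lambda L)\gr\mu(cQ)\gr\Psi_\mu(cQ)\gr c^n\Psi_\mu(Q)\gr c^n\big(\alpha_0^{1-\theta}\alpha_1^{\theta}\big)^n=\alpha^n.
\end{equation}
This is the assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:bar}$]
The common barycenter $b$ lies in the interior of $K\cap L\cap\mathrm{supp}(\mu)$, and $\Lambda_K^*(b)=\Lambda_L^*(b)=0$ by Lemma~\ref{lem:tilt}(i). So \eqref{eq:dimBM} follows from Theorem~\ref{thm:cramer}.

The conditions listed in the theorem clearly give equality. Conversely, let $K,L\subseteq\mathrm{supp}(\mu)$ be convex bodies for which equality holds. We may assume that $b=0$ and $\mu(K)\ls\mu(L)$. In the notation of the previous proof, $\alpha_0^n=\mu(K)$ and $\alpha_1^n=\mu(L)$, and there is equality throughout \eqref{eq:chain}.

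The convex bodies $cQ\subseteq(1-\lambda)K+\lambda L$ lie in the support of $\mu$ and have the same measure, so they coincide. It follows that
$$(1-\lambda)h_K+\lambda h_L=h_{cQ}\ls c\,h_K^{1-\theta}h_L^{\theta}.$$
Hence \eqref{eq:amgm} is an equality, which forces $h_K/\alpha_0=h_L/\alpha_1$. In other words, $K=tL$ with $t=\alpha_0/\alpha_1\ls1$, and $\mu(tL)=t^n\mu(L)$.

If $t=1$, then $K=L$. If $t<1$, apply \eqref{eq:jensen} to the body $L$, with $c=t$ and $\xi=\xi_0=0$. All the inequalities there must be equalities, so $\psi(X)-\psi(tX)$ is almost surely constant and has mean zero. By continuity, $\psi(x)=\psi(tx)$ for every interior point $x$ of $L$. Iterating, we get $\psi(x)=\lim_k\psi(t^kx)=\psi(0)$ for all such $x$.
\end{proof}

\section{Limits of the results and open questions}\label{section:5}

\noindent\textbf{\S 5.1. The range of $\beta$.} If $\beta<n-p$, then even the geometric mean version of \eqref{eq:Lp} fails, already for Euclidean balls. In particular, for $\beta<n-1$ there is no positive exponent with which Theorem~\ref{thm:convex} extends to all even densities $W^{-\beta}$.

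\begin{proposition}\label{prop:small-beta}
Let $0\ls p\ls1$ and $0<\beta<n-p$. There are an even convex function $W:\R^n\to(0,\infty)$ and centered Euclidean balls $K,L$ such that the measure $\mu$ with density $W^{-\beta}$ satisfies
$$\mu\big(\tfrac12\cdot K+_p\tfrac12\cdot L\big)^2<\mu(K)\,\mu(L).$$
\end{proposition}

\begin{proof}
Let $W(x)=\e+(|x|-1)_+$ and $F(t)=\mu(tB_2^n)$. The function $t^{n-p}(t-1)^{-\beta}$ is strictly increasing for $t>t_*=(n-p)/(n-p-\beta)$. Fix $t_*<r_0<r_1$, and let $r$ be the $p$-mean of $r_0$ and $r_1$, so that $\frac12\cdot(r_0B_2^n)+_p\frac12\cdot(r_1B_2^n)=rB_2^n$.

Put $u=F(r)-F(r_0)$ and $v=F(r_1)-F(r)$. As $\e\to0$,
$$u\to n\omega_n\int_{r_0}^{r}\frac{t^{n-p}}{(t-1)^{\beta}}\,t^{p-1}dt,\qquad v\to n\omega_n\int_{r}^{r_1}\frac{t^{n-p}}{(t-1)^{\beta}}\,t^{p-1}dt.$$
The two intervals have the same mass for $t^{p-1}dt$, so the second limit is strictly larger than the first. On the other hand, $F(r)\gr\omega_n\e^{-\beta}\to\infty$. For small $\e$ we conclude that
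$$F(r_0)F(r_1)-F(r)^2=F(r)(v-u)-uv>0.\qedhere$$
\end{proof}

Thus the smallest $\beta$ for which \eqref{eq:Lp} always holds lies between $n-p$ and $n+1-p$. We expect it to be $n-p$, but we have not proved this. The method of Section~\ref{section:3} stops at $n+1-p$, because below this value the weight in \eqref{eq:mixture} is no longer log-concave.

\bigskip

\noindent\textbf{\S 5.2. Convex measures without symmetry.} One might hope to merge Theorems~\ref{thm:convex} and \ref{thm:bar} into a single statement, for convex measures and sets with a common $\mu$-barycenter. This statement is false, even for $s$-concave measures with $s<0$ arbitrarily close to $0$.

\begin{proposition}\label{prop:no-merge}
Let $\beta>0$, and let $\mu$ have density $(1+x_1)^{-\beta}$ on the cube $[-\frac12,\frac12]^n$. There are convex bodies $K,L$ with $\mu$-barycenter at the origin and $\lambda\in(0,1)$ for which \eqref{eq:dimBM} fails.
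\end{proposition}

\begin{proof}
For small $a>0$ there is a unique $a'>0$ with $\int_{-a}^{a'}t(1+t)^{-\beta}\,dt=0$, and $a'\to0$ as $a\to0$. The box $R_a=[-a,a']\times[-a,a]^{n-1}$ has its $\mu$-barycenter at the origin. Fix $L=R_a$ in the interior of the cube, and for $t$ near $1$ let
$$H(t)=t^{-n}\mu(tL)=\int_L(1+tx_1)^{-\beta}\,dx.$$
Using $\int_Lx_1(1+x_1)^{-\beta}\,dx=0$, we find
$$H'(1)=-\beta\int_Lx_1(1+x_1)^{-\beta-1}\,dx=\beta\int_Lx_1^2(1+x_1)^{-\beta-1}\,dx>0.$$
So $\mu(\lambda L)<\lambda^n\mu(L)$ for some $\lambda\in(0,1)$. Since $\mu((1-\lambda)R_\e+\lambda L)\to\mu(\lambda L)$ as $\e\to0$, inequality \eqref{eq:dimBM} fails for $K=R_\e$ with $\e$ small.
\end{proof}

The computation of $H'(1)$ suggests that, for a density $W^{-\beta}$, barycenters should be taken with respect to $W^{-\beta-1}dx$. We do not know whether \eqref{eq:dimBM} holds for $\beta\gr n$ and convex bodies which have a common barycenter in this sense. Remark~\ref{rem:group} gives a positive answer when the measure and the bodies are invariant under a compact group of isometries which fixes only the origin.

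\bigskip

\footnotesize
\bigskip

\noindent{\bf Keywords:} Dimensional Brunn--Minkowski inequality, convex measures, log-concave measures, logarithmic Brunn--Minkowski inequality, barycenter, Cram\'er transform.

\smallskip

\noindent{\bf 2020 MSC:} Primary 52A40; Secondary 52A20, 60E15, 26D15.

\end{document}
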